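\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\nEB}{n_{\rm EB}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
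\newcommand{\proj}[1]{|#1\ra\la #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title[PPT channels with large EB index]{The entanglement breaking index of a PPT channel can reach $(2-o(1))\log_2\log_2 d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct unital PPT channels on $M_d$ whose entanglement breaking index is at least $(2-o(1))\log_2\log_2 d$. Thus entanglement can survive $n$ uses of a PPT channel already in dimension $2^{O(n2^{n/2})}$. In the opposite direction, we show that every composition of at least $2\log_2\log_2 d+2$ PPT maps on $M_d$ has the same zeros as some entanglement breaking map. This second result needs only $2$-positivity and $2$-copositivity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quantum channel is entanglement breaking (EB) when it can be implemented by measuring the input and preparing a state that depends on the outcome \cite{HSR03}. A channel $\Phi:M_d\to M_d$ without this property may acquire it under iteration. The number of uses required is the \emph{entanglement breaking index} of Lami and Giovannetti \cite{LG15},
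\[
 \nEB(\Phi):=\inf\{n\geq 1:\Phi^n\text{ is entanglement breaking}\}.
\]

The index has been studied most closely for PPT channels, that is, for channels that stay completely positive when composed with the transposition. Christandl's PPT-squared conjecture asserted that $\nEB(\Phi)\leq 2$ for all of them. This holds for $d=3$ \cite{CMHW19,CYT19}, but it was recently refuted in higher dimension \cite{Ope26}. It is therefore natural to ask how large the index of a PPT channel on $M_d$ can be.

Kennedy, Manor and Paulsen \cite{KMP18} showed that the powers of a PPT channel approach the set of EB channels. The index was then shown to be finite for unital PPT channels by Rahaman, Jaques and Paulsen \cite{RJP18}, for faithful ones by Hanson, Rouz\'e and Stilck Fran\c{c}a \cite{HRSF20}, and for all PPT maps by Park \cite{Par26}. Upper bounds linear in $d$ were obtained afterwards by Turturean and Bao, by Liu and Qiao, and by Henry; see \cite[Section I]{CF26} for an account. For the class of maps covariant under diagonal sign matrices, the index is at most $3$ \cite{GNP26}. On the other side, Correia and Faisal \cite{CF26} proved that no bound independent of $d$ holds in general. Their construction does not come with an explicit rate of growth.

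This paper has two results. The first is an explicit lower bound on the largest index in dimension $d$. The second is an upper bound, with the same leading term, on the number of steps after which the zeros of a composition are those of an EB map.

\subsection{A lower bound on the EB index of PPT channels}

\begin{theorem}\label{thm:lower}
Let $m\geq 1$ and $d\geq 2^{(26m+56)2^m}$. There is a unital PPT channel $\Phi:M_d\to M_d$ such that $\Phi^{2m}$ is not entanglement breaking. Consequently, for every $d\geq 4$ some unital PPT channel $\Phi$ on $M_d$ satisfies
\[
 \nEB(\Phi)\geq 2\log_2\log_2 d-2\log_2\log_2\log_2 d-15 .
\]
\end{theorem}

In this family, roughly squaring the dimension gives \emph{two} more steps. The main tool is a completion lemma (Lemma~\ref{lem:completion}). It turns a map that is completely positive only on a subspace into a PPT map, while keeping a prescribed pattern of zeros and almost keeping the action on that subspace. We apply it twice, once backward and once forward in time, to a chain of $m$ maps whose basis vectors are labelled by sets and words. We then join this chain to its own adjoint through a system of constraints that is satisfiable locally but not globally. The composition has length $2m$, while the dimension stays at $2^{O(m2^m)}$.

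The closest earlier work is \cite{CF26}, and we take four ideas from it: to work with Choi matrices invariant under both partial transpositions, to restore positivity by noise confined to prescribed subspaces, to certify entanglement by exact zeros together with an approximate relation, and to place a chain of maps on a direct sum. The induction in \cite{CF26} replaces all earlier maps by tensor powers whenever one map is added. Our construction takes no tensor powers.

\subsection{Zeros of long compositions}

For a positive map $\Phi$, we define its set of \emph{zeros} by
\[
 Z(\Phi):=\{(x,y):\la y|\Phi(\proj{x})|y\ra=0\}.
\]
For a channel, this set records which measurement outcomes are impossible for which inputs. Zeros alone can show that a PPT map is not EB, as happens for the states built from unextendible product bases \cite{BDMSS99}. We prove that this cannot happen for long compositions.

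\begin{theorem}\label{thm:zeros}
Let $d\geq 2$ and $n\geq 2\lfloor\log_2\log_2 d\rfloor+2$. Suppose that $\Phi_1,\ldots,\Phi_n:M_d\to M_d$ are $2$-positive and $2$-copositive, for instance PPT. Then there is an entanglement breaking map $\mathcal E$ with
\[
 Z(\Phi_n\circ\cdots\circ\Phi_1)=Z(\mathcal E).
\]
\end{theorem}

The proof starts from the support argument of \cite[Section 3]{Par26} and concludes with the rank-halving argument of Nisan and Wigderson \cite{NW95}. Theorem~\ref{thm:zeros} does not say that the composition itself is EB, and under its hypotheses this can fail for $c\log d$ steps (Example~\ref{ex:dvoretzky}). In particular, we prove no new upper bound on $\nEB$, and we do not show that Theorem~\ref{thm:lower} is optimal.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:completion} proves the completion lemma and builds the chain of maps. Section~\ref{sec:lower} constructs the constraint system and proves Theorem~\ref{thm:lower}. Section~\ref{sec:zeros} contains the proof of Theorem~\ref{thm:zeros}, an example and an open question.

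\section{Preliminaries on positive maps and Choi matrices}\label{sec:prelim}

We write $[N]=\{1,\ldots,N\}$. For a finite set $P$, let $\Comp^P$ be the Hilbert space with orthonormal basis $\{|p\ra\}_{p\in P}$, and let $M_P$ be the algebra of matrices on it. The norm of a matrix is its operator norm, and $\Ad_K(X):=KXK^*$. The Choi matrix of a linear map $\Phi:M_P\to M_Q$ is
\[
 C_\Phi=\sum_{p,p'\in P}|p\ra\la p'|\otimes\Phi(|p\ra\la p'|),
\]
and we denote its entries by
\[
 c_\Phi(p,q;p',q'):=\la q|\Phi(|p\ra\la p'|)|q'\ra .
\]
The map $\Phi$ is completely positive (CP) if and only if $C_\Phi\geq 0$ \cite{Cho75}. It is \emph{PPT} if both $\Phi$ and $\top\circ\Phi$ are CP, where $\top$ is the transposition. It is \emph{$2$-positive} if $\id_2\otimes\Phi$ is positive, and \emph{$2$-copositive} if $\top\circ\Phi$ is $2$-positive. It is \emph{entanglement breaking} if $C_\Phi$ is separable. By \cite{HSR03}, this is equivalent to having a finite representation
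\begin{equation}\label{eq:EB}
 \Phi=\sum_\alpha\Ad_{|w_\alpha\ra\la v_\alpha|}.
\end{equation}
A \emph{channel} is a trace-preserving CP map.

All our maps preserve Hermiticity, so the adjoint is determined by $\Tr(Y\Phi(X))=\Tr(\Phi^*(Y)X)$. Each of the classes above is closed under adjoints. The PPT property is preserved by composition with CP maps on either side. By Eq.~\eqref{eq:EB}, the EB property is preserved by composition with positive maps on either side. Hence $\nEB(\Phi)>n$ whenever $\Phi$ is positive and $\Phi^n$ is not EB.

\begin{definition}
Let $\Phi:M_P\to M_Q$ be linear and let $R\subseteq P\times Q$.
\begin{enumerate}
\item We call $\Phi$ \emph{symmetric} if its entries are real and
\[
 c_\Phi(p,q;p',q')=c_\Phi(p',q;p,q')=c_\Phi(p,q';p',q).
\]
\item We say that $\Phi$ is \emph{supported on $R$} if $c_\Phi(p,q;p',q')=0$ unless both $(p,q)$ and $(p',q')$ lie in $R$.
\end{enumerate}
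\end{definition}

Symmetric maps are those whose Choi matrix is invariant under partial transposition in the sense of \cite{CF26}. We record their elementary properties.

\begin{lemma}\label{lem:basic}
Let $\Phi:M_P\to M_Q$ be supported on $R$.
\begin{enumerate}
\item If $\Phi$ is symmetric and CP, then it is PPT.
\item If $\Phi$ is symmetric, then $\Phi^*$ is symmetric and is supported on the reversed relation.
\item If $\Phi$ is symmetric and $c_\Phi(p,q;p',q')\neq0$, then $\{p,p'\}\times\{q,q'\}\subseteq R$.
\item If $\Phi':M_Q\to M_{Q'}$ is supported on $R'$, then $\Phi'\circ\Phi$ is supported on the set of pairs $(p,r)$ such that $(p,q)\in R$ and $(q,r)\in R'$ for some $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A symmetric map satisfies $\top\circ\Phi=\Phi$ and $c_{\Phi^*}(q,p;q',p')=c_\Phi(p,q;p',q')$, which gives (1) and (2). For (3), exchange $q$ and $q'$. Part (4) follows from
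\[
 c_{\Phi'\circ\Phi}(p,r;p',r')=\sum_{q,q'}c_\Phi(p,q;p',q')\,c_{\Phi'}(q,r;q',r').\qedhere
\]
\end{proof}

A subspace $U\subseteq\Comp^P$ is \emph{real} if it is closed under complex conjugation. Its orthogonal projection $\Pi_U$ is then a real symmetric matrix. We put $M(U):=\Pi_UM_P\Pi_U$, and we say that $\Phi$ is \emph{CP on $U$} if $\Phi\circ\Ad_{\Pi_U}$ is CP. For real $U$, this means that $\la\eta|C_\Phi|\eta\ra\geq0$ for all $\eta\in U\otimes\Comp^Q$.

\section{PPT completion of maps with prescribed support}\label{sec:completion}

For a relation $R\subseteq P\times Q$, we define the classical map
\[
 \mathcal D_R(X):=\sum_{(p,q)\in R}\la p|X|p\ra\,\proj{q}.
\]

\begin{lemma}\label{lem:completion}
Let $U\subseteq\Comp^P$ be a real subspace. Suppose that $\Theta:M_P\to M_Q$ is symmetric, supported on $R$, and CP on $U$. Then for every $\epsilon>0$ there is a symmetric CP map $\Phi$, supported on $R$, such that
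\[
 \Phi(X)=\Theta(X)+\epsilon\,\mathcal D_R(X),\qquad X\in M(U).
\]
\end{lemma}

\begin{proof}
Put $\cF_q:=\spn\{|p\ra:(p,q)\in R\}$ and $\cN_q:=\cF_q\cap U^\perp$, and let
\[
 \cF:=\bigoplus_{q}\cF_q\otimes|q\ra,\qquad
 \cN:=\bigoplus_q\cN_q\otimes|q\ra=\cF\cap(U^\perp\otimes\Comp^Q).
\]
The subspaces $\cF_q$ and $\cN_q$ are real. Therefore
\[
 \Pi_\cF=\sum_q\Pi_{\cF_q}\otimes\proj q\qquad\text{and}\qquad\Pi_\cN=\sum_q\Pi_{\cN_q}\otimes\proj q
\]
are Choi matrices of symmetric maps supported on $R$. The first of these maps is $\mathcal D_R$. The second is $X\mapsto\sum_q\Tr(\Pi_{\cN_q}X)\proj q$, which vanishes on $M(U)$.

Write $C=C_\Theta$. The support condition says that $C=\Pi_\cF C\Pi_\cF$. A vector of $\cF$ is orthogonal to $\Pi_\cF(U\otimes\Comp^Q)$ exactly when it lies in $\cN$, so
\[
 \cF\ominus\cN=\Pi_\cF(U\otimes\Comp^Q).
\]
If $\xi=\Pi_\cF\eta$ with $\eta\in U\otimes\Comp^Q$, then $\la\xi|C|\xi\ra=\la\eta|C|\eta\ra\geq0$. Thus, with respect to the decomposition $\cF=(\cF\ominus\cN)\oplus\cN$, we have
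\[
 C+\epsilon\Pi_\cF+L\Pi_\cN=
 \begin{pmatrix}C_{11}+\epsilon I&C_{12}\\ C_{12}^*&C_{22}+(\epsilon+L)I\end{pmatrix},
 \qquad C_{11}\geq0,
\]
for any real $L$. Take $L=\|C\|+\|C\|^2/\epsilon$. The Schur complement of the upper left block is then positive semidefinite, and hence so is the whole matrix. We let $\Phi$ be the map with this Choi matrix.
\end{proof}

The norm of the completed map may be very large. Nevertheless, a whole chain can be completed, provided that we begin with its last map.

\begin{proposition}\label{prop:chain}
Let $U_i\subseteq\Comp^{P_i}$, $0\leq i\leq m$, be real subspaces. For $1\leq i\leq m$, suppose that $\Theta_i:M_{P_{i-1}}\to M_{P_i}$ is symmetric, supported on $R_i$, CP on $U_{i-1}$, and sends $M(U_{i-1})$ into $M(U_i)$. Then for every $\delta>0$ there are symmetric CP maps $\Phi_i$, supported on $R_i$, such that
\[
 \|\Phi_m\circ\cdots\circ\Phi_1(X)-\Theta_m\circ\cdots\circ\Theta_1(X)\|\leq\delta\|X\|,\qquad X\in M(U_0).
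\]
\end{proposition}

\begin{proof}
Let $\Phi_i$ be given by Lemma~\ref{lem:completion} with a parameter $\epsilon_i$. For $X\in M(U_0)$ we have $\Theta_{i-1}\circ\cdots\circ\Theta_1(X)\in M(U_{i-1})$. By telescoping, the difference to be estimated is therefore
\[
 \sum_{i=1}^m\epsilon_i\,\Phi_m\circ\cdots\circ\Phi_{i+1}\circ\mathcal D_{R_i}\circ\Theta_{i-1}\circ\cdots\circ\Theta_1(X).
\]
The map multiplying $\epsilon_i$ depends only on $\epsilon_{i+1},\ldots,\epsilon_m$. Choosing $\epsilon_m,\epsilon_{m-1},\ldots,\epsilon_1$ in this order, we can make each term at most $\delta\|X\|/m$ in norm.
\end{proof}

For the rest of this section we fix integers $m,N\geq1$ and a finite alphabet $H$, and we put $a:=2^m$. For $0\leq i\leq m$, let
\[
 \cS_i:=\{B\subseteq[N]:1\leq|B|\leq2^i\},\qquad |u_i\ra:=\sum_{B\in\cS_i}|B\ra .
\]
We identify $\cS_0$ with $[N]$. For $i\geq1$, let $J_i:=\{(B,D)\in\cS_{i-1}\times\cS_i:B\subseteq D\}$ be the inclusion relation. Our first application of Proposition~\ref{prop:chain} runs backward in time.

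\begin{proposition}\label{prop:sets}
For every $\delta>0$ there are symmetric CP maps $\theta_i:M_{\cS_{i-1}}\to M_{\cS_i}$, supported on $J_i$, such that $\theta:=\theta_m\circ\cdots\circ\theta_1$ satisfies
\[
 \big|\la u_m|\theta(|s\ra\la s'|)|u_m\ra-1\big|\leq\delta,\qquad s,s'\in[N].
\]
\end{proposition}

\begin{proof}
Since $B\cup B'\in\cS_i$ for all $B,B'\in\cS_{i-1}$, we may define $\eta_i:M_{\cS_i}\to M_{\cS_{i-1}}$ by
\[
 \eta_i(Y):=\sum_{B,B'\in\cS_{i-1}}\la B\cup B'|Y|B\cup B'\ra\,|B\ra\la B'| .
\]
The entry $c_{\eta_i}(D,B;D',B')$ equals $1$ if $D=D'=B\cup B'$, and $0$ otherwise. So $\eta_i$ is symmetric and is supported on the reverse of $J_i$. Moreover,
\[
 \eta_i(\proj{u_i})=\proj{u_{i-1}}.
\]
Hence $\eta_i$ is CP on the line $\Comp u_i$ and sends $M(\Comp u_i)$ into $M(\Comp u_{i-1})$.

Apply Proposition~\ref{prop:chain} to the chain $\eta_m,\ldots,\eta_1$. We obtain symmetric CP maps $\varphi_i$, supported on the reverse of $J_i$, with
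\[
 \big\|\varphi_1\circ\cdots\circ\varphi_m(\proj{u_m})-\proj{u_0}\big\|\leq\delta .
\]
Put $\theta_i:=\varphi_i^*$. Then
\[
 \la u_m|\theta(|s\ra\la s'|)|u_m\ra=\la s'|\varphi_1\circ\cdots\circ\varphi_m(\proj{u_m})|s\ra,
\]
and every entry of $\proj{u_0}$ equals $1$.
\end{proof}

\begin{example}\label{ex:onelevel}
Take $N=2^m+1$, so that no set in $\cS_m$ contains all of $[N]$. If $\theta$ had a representation \eqref{eq:EB}, then its support would force a vanishing coordinate of $v_\alpha$ in every nonzero term. The Cauchy--Schwarz inequality would give
\[
 \sum_{s,s'}\la u_m|\theta(|s\ra\la s'|)|u_m\ra\leq(N-1)\sum_s\la u_m|\theta(\proj s)|u_m\ra,
\]
which is false for small $\delta$. So sets alone yield $m$ steps in dimension about $2^{2^m}$. This is only half of the length claimed in Theorem~\ref{thm:lower}, and the second level of structure introduced next is needed for the other half.
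\end{example}

We attach a word to each element of a set. Let $W_i:=H^{2^{m-i}}$ be the set of words of length $2^{m-i}$, so that $W_0=H^a$ and $W_m=H$. The concatenation $\gamma\gamma'$ of two words in $W_i$ lies in $W_{i-1}$. We write $[\gamma]\subseteq H$ for the set of letters occurring in $\gamma$. Define
\[
 P_i:=\big\{(B,\lambda):B\in\cS_i,\ \lambda=(\lambda_s)_{s\in B}\in W_i^B\big\}.
\]
As $i$ grows, the sets may double in size while the words halve in length. Each label thus carries at most $a$ letters, and
\begin{equation}\label{eq:size}
 |P_i|\leq N^{2^i}|H|^a\leq(N|H|)^a .
\end{equation}
Let $R_i\subseteq P_{i-1}\times P_i$ consist of the pairs $((B,\lambda),(D,\gamma))$ such that
\[
 B\subseteq D\qquad\text{and}\qquad[\gamma_s]\subseteq[\lambda_s]\ \text{ for all }s\in B.
\]
Finally, define injective linear maps $V_i:\Comp^{\cS_i}\to\Comp^{P_i}$ and vectors $\sigma_s\in\Comp^{P_0}$ by
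\[
 V_i|B\ra:=\sum_{\lambda\in W_i^B}|B,\lambda\ra,\qquad |\sigma_s\ra:=V_0|s\ra=\sum_{\lambda\in H^a}|s,\lambda\ra .
\]

\begin{lemma}\label{lem:lift}
Let $\vartheta:M_{\cS_{i-1}}\to M_{\cS_i}$ be symmetric and supported on $J_i$. Then there is a symmetric map $\Theta:M_{P_{i-1}}\to M_{P_i}$, supported on $R_i$, such that
\[
 \Theta\circ\Ad_{V_{i-1}}=\Ad_{V_i}\circ\vartheta .
\]
\end{lemma}

\begin{proof}
Let $(D,\gamma),(D',\gamma')\in P_i$. For a set $B\subseteq D\cap D'$, write $(\gamma\gamma')_B$ for the family of words $(\gamma_s\gamma'_s)_{s\in B}$. If $B\cup B'\subseteq D\cap D'$, we define
\begin{multline*}
 c_\Theta\big((B,\lambda),(D,\gamma);(B',\lambda'),(D',\gamma')\big)\\
 :=\tfrac12\,c_\vartheta(B,D;B',D')\Big(\mathbf 1\big[\lambda=(\gamma\gamma')_B,\ \lambda'=(\gamma\gamma')_{B'}\big]
 +\mathbf 1\big[\lambda=(\gamma'\gamma)_B,\ \lambda'=(\gamma'\gamma)_{B'}\big]\Big).
\end{multline*}
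All other entries are zero.

Exchanging $(B,\lambda)$ with $(B',\lambda')$ preserves each of the two indicators. Exchanging $(D,\gamma)$ with $(D',\gamma')$ swaps them. Since $\vartheta$ is symmetric, so is $\Theta$. In a nonzero entry, each of the words $\lambda_s$ and $\lambda'_s$ is a concatenation of $\gamma_s$ and $\gamma'_s$. Hence $\Theta$ is supported on $R_i$.

By Lemma~\ref{lem:basic}(3), $c_\vartheta(B,D;B',D')$ vanishes unless $B\cup B'\subseteq D\cap D'$. Summing the entries over $\lambda$ and $\lambda'$ therefore gives, in all cases,
\[
 \la D,\gamma|\Theta\big(V_{i-1}|B\ra\la B'|V_{i-1}^*\big)|D',\gamma'\ra=c_\vartheta(B,D;B',D').
\]
The right side is the corresponding entry of $V_i\,\vartheta(|B\ra\la B'|)\,V_i^*$.
\end{proof}

The lifted map need not be positive. We repair this by a second application of Proposition~\ref{prop:chain}, now forward in time.

\begin{theorem}\label{thm:chain}
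Let $\Xi\in M_{P_m}$ satisfy $V_m^*\,\Xi\, V_m=\proj{u_m}$, and let $\delta>0$. There are symmetric CP maps $\Phi_i:M_{P_{i-1}}\to M_{P_i}$, $1\leq i\leq m$, such that the maps
\[
 \Lambda:=\Phi_m\circ\cdots\circ\Phi_1,\qquad\Psi:=\Lambda^*\circ\Ad_\Xi\circ\Lambda
\]
have the following properties.
\begin{enumerate}
\item $\Lambda$ is supported on the set of pairs $((s,\lambda),(B,h))$ with $s\in B$ and $h_s\in[\lambda]$, and $\Lambda^*$ is supported on the reversed relation.
\item For all $s,s',t,t'\in[N]$,
\[
 \big|\la\sigma_t|\Psi(|\sigma_s\ra\la\sigma_{s'}|)|\sigma_{t'}\ra-1\big|\leq\delta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the maps $\theta_i$ of Proposition~\ref{prop:sets} with an accuracy $\delta_1$ satisfying $2\delta_1+\delta_1^2\leq\delta/2$, and lift them to maps $\Theta_i$ by Lemma~\ref{lem:lift}. The subspaces $U_i:=\Ran V_i$ are real, and $\Theta_i$ sends $M(U_{i-1})$ into $M(U_i)$. If $V_{i-1}^+$ is the Moore--Penrose inverse of $V_{i-1}$, then
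\[
 \Theta_i\circ\Ad_{\Pi_{U_{i-1}}}=\Ad_{V_i}\circ\theta_i\circ\Ad_{V_{i-1}^+},
\]
so $\Theta_i$ is CP on $U_{i-1}$. Proposition~\ref{prop:chain} now provides symmetric CP maps $\Phi_i$, supported on $R_i$, for which $\Lambda(|\sigma_s\ra\la\sigma_{s'}|)$ is as close as we wish to $V_m\,\theta(|s\ra\la s'|)\,V_m^*$ for all $s,s'$.

Along the relations $R_1,\ldots,R_m$ the set can only grow, and the set of letters attached to $s$ can only shrink. So (1) follows from Lemma~\ref{lem:basic}. For (2), we write
\[
 \la\sigma_t|\Psi(|\sigma_s\ra\la\sigma_{s'}|)|\sigma_{t'}\ra
 =\Tr\big(\Lambda(|\sigma_{t'}\ra\la\sigma_t|)\,\Xi\,\Lambda(|\sigma_s\ra\la\sigma_{s'}|)\,\Xi^*\big).
\]
With $\theta$ and $\Xi$ fixed, we may choose the $\Phi_i$ so that this number is within $\delta/2$ of
\[
 \Tr\big(\theta(|t'\ra\la t|)\,V_m^*\Xi V_m\,\theta(|s\ra\la s'|)\,V_m^*\Xi^*V_m\big)
 =\la u_m|\theta(|t'\ra\la t|)|u_m\ra\,\la u_m|\theta(|s\ra\la s'|)|u_m\ra .
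\]
The last product is within $\delta/2$ of $1$.
\end{proof}

\section{PPT channels with large entanglement breaking index}\label{sec:lower}

It remains to choose the matrix $\Xi$. We obtain it from a system of constraints that can be satisfied on every small set of variables, but not on all of them, even if every variable is offered a list of $a$ values. The system must have size polynomial in $a$. We find it by the first moment method, in the manner of Erd\H{o}s's locally sparse graphs of large chromatic number \cite{Erd62}.

\begin{lemma}\label{lem:game}
Let $m\geq1$, $a=2^m$ and $N=2^{18m+48}$. There are an alphabet $H$ with $|H|=2^{8m+6}$ and sets $\cK_{st}\subseteq H\times H$, $s,t\in[N]$, with the following properties.
\begin{enumerate}
\item For all $A,B\subseteq[N]$ of size at most $a$, there are $h\in H^B$ and $l\in H^A$ such that $(h_s,l_t)\in\cK_{st}$ for all $s\in B$ and $t\in A$.
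\item For all families of words $(\lambda_s)_{s\in[N]}$ and $(\mu_t)_{t\in[N]}$ in $H^a$, there is a pair $(s,t)$ such that
\[
 \cK_{st}\cap([\lambda_s]\times[\mu_t])=\emptyset .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta:=8a$, so that $N^{1/6}=32a^2\Delta$. Let $\F$ be the field with $\kappa:=8a^4$ elements, let $H:=\F^2$, and fix distinct elements $\omega_1,\ldots,\omega_\Delta\in\F$.

We consider a bipartite multigraph with $N$ left and $N$ right vertices. Its edges are the pairs $(s,j)\in[N]\times[\Delta]$, and the edge $(s,j)$ joins the left vertex $s$ to a right vertex $f(s,j)$. Each edge carries a constant $b(s,j)\in\F$. We let $\cK_{st}$ be the set of pairs $((y,z),(x,x'))\in H\times H$ such that
\begin{equation}\label{eq:edge}
 x=y+\omega_jz+b(s,j)
\end{equation}
for every $j$ with $f(s,j)=t$. The coordinate $x'$ is unconstrained; it is there only so that both sides use the same alphabet.

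\medskip\noindent\textbf{Step 1: the graph.}
We claim that $f$ can be chosen so that every set of $v$ vertices, $1\leq v\leq2a$, spans fewer than $6v/5$ edges. Choose the values $f(s,j)$ independently and uniformly, and put $e:=\lceil6v/5\rceil$. There are at most $(2N)^v$ sets of $v$ vertices. For each of them, there are at most $(v\Delta)^e$ choices of $e$ edges with left ends in the set. All their right ends fall in the set with probability at most $(v/N)^e$. Since $v\leq5e/6$, the claim fails for a given $v$ with probability at most
\[
 (2N)^{5e/6}\Big(\frac{4a^2\Delta}{N}\Big)^e\leq\big(8a^2\Delta N^{-1/6}\big)^e=4^{-e}\leq4^{-v}.
\]
The sum over $v$ is less than $1$. We fix a map $f$ with the claimed property.

\medskip\noindent\textbf{Step 2: property (1).}
This holds for any constants $b(s,j)$. We use induction on $v=|A|+|B|$, the case $v=0$ being trivial. Let $e$ be the number of edges between the left set $B$ and the right set $A$. If in this subgraph all left degrees were at least $3$ and all right degrees at least $2$, we would have $v\leq e/3+e/2$, contrary to Step~1. So there is a left vertex of degree at most $2$ or a right vertex of degree at most $1$. Remove it and satisfy the remaining constraints by induction. A removed right vertex has at most one equation \eqref{eq:edge}, which we solve for $x$. A removed left vertex has at most two, which we can solve for $(y,z)$ because the $\omega_j$ are distinct.

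\medskip\noindent\textbf{Step 3: property (2).}
Choose the constants $b(s,j)$ independently and uniformly in $\F$. Only the first coordinates of the letters of the words $\mu_t$ matter, so there are $\kappa^{3aN}$ choices of words to consider. Fix one of them. For an edge $(s,j)$ with right end $t$, Eq.~\eqref{eq:edge} has a solution in $[\lambda_s]\times[\mu_t]$ for at most $a^2$ values of $b(s,j)$. This event has probability at most $a^2/\kappa\leq\kappa^{-1/2}$. It occurs for all $\Delta N$ edges with probability at most $\kappa^{-4aN}$. As $\kappa^{3aN}\kappa^{-4aN}<1$, there are constants for which every choice of words fails on some edge.
\end{proof}

\begin{theorem}\label{thm:composition}
For every $m\geq1$ there are $2m$ PPT maps, acting between matrix algebras of size at most $2^{(26m+54)2^m}$, whose composition is not entanglement breaking.
\end{theorem}

\begin{proof}
Take $N$, $H$ and $\cK_{st}$ from Lemma~\ref{lem:game}. For every pair $A,B\in\cS_m$, fix $h^{A,B}\in H^B$ and $l^{A,B}\in H^A$ as in part (1) of that lemma, and put
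\[
 \Xi:=\sum_{A,B\in\cS_m}|A,l^{A,B}\ra\la B,h^{A,B}|\in M_{P_m}.
\]
Then $V_m^*\Xi V_m=\sum_{A,B}|A\ra\la B|=\proj{u_m}$. Let $\Psi$ be given by Theorem~\ref{thm:chain} with $\delta=1/(4N^2)$. It is the composition of the $2m$ PPT maps
\[
 \Phi_1,\ \ldots,\ \Phi_{m-1},\ \ \Ad_\Xi\circ\Phi_m,\ \ \Phi_m^*,\ \ldots,\ \Phi_1^* .
\]
By Eq.~\eqref{eq:size}, all dimensions are at most $(N|H|)^a=2^{(26m+54)2^m}$.

The map $\Ad_\Xi$ is supported on the pairs $((B,h^{A,B}),(A,l^{A,B}))$. Combining this with Theorem~\ref{thm:chain}(1) and Lemma~\ref{lem:basic}(4), we find that
\begin{equation}\label{eq:hardzero}
 \la t,\mu|\Psi(\proj{s,\lambda})|t,\mu\ra=0\qquad\text{whenever}\quad\cK_{st}\cap([\lambda]\times[\mu])=\emptyset .
\end{equation}

Suppose that $\Psi=\sum_\alpha\Ad_{|w_\alpha\ra\la v_\alpha|}$, and define $N\times N$ matrices $G_\alpha$ by
\[
 G_\alpha(s,t):=\la\sigma_t|w_\alpha\ra\la v_\alpha|\sigma_s\ra .
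\]
We claim that each $G_\alpha$ has a zero entry. Otherwise, by the definition of the vectors $\sigma_s$, there are words $\lambda_s$ and $\mu_t$ with
\[
 \la v_\alpha|s,\lambda_s\ra\neq0\quad\text{and}\quad\la t,\mu_t|w_\alpha\ra\neq0\qquad\text{for all }s,t\in[N].
\]
Then $\la t,\mu_t|\Psi(\proj{s,\lambda_s})|t,\mu_t\ra>0$ for all $s$ and $t$. This contradicts Eq.~\eqref{eq:hardzero} for the pair $(s,t)$ given by Lemma~\ref{lem:game}(2), and the claim follows.

By the claim and the Cauchy--Schwarz inequality,
\[
 \sum_\alpha\Big|\sum_{s,t}G_\alpha(s,t)\Big|^2\leq(N^2-1)\sum_\alpha\sum_{s,t}|G_\alpha(s,t)|^2 .
\]
On the other hand,
\[
 \sum_\alpha G_\alpha(s,t)\overline{G_\alpha(s',t')}=\la\sigma_t|\Psi(|\sigma_s\ra\la\sigma_{s'}|)|\sigma_{t'}\ra,
\]
and these numbers are within $\delta$ of $1$ by Theorem~\ref{thm:chain}(2). Hence $(1-\delta)N^4\leq(N^2-1)(1+\delta)N^2$. This implies $1\leq2\delta N^2$, which is false. So $\Psi$ is not EB.
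\end{proof}

We next combine the chain into a single channel. As in \cite{CF26}, we place the spaces side by side. The weight lost at each step is sent through a classical delay line, which makes the channel unital at a small cost in dimension.

\begin{lemma}\label{lem:channel}
Let $n\geq2$, and let $\Gamma_i:M_{d_{i-1}}\to M_{d_i}$, $1\leq i\leq n$, be PPT maps whose composition is not EB. For every $d\geq(n+1)^2\max_id_i$ there is a unital PPT channel $\Phi$ on $M_d$ such that $\Phi^n$ is not EB.
\end{lemma}

\begin{proof}
Put $k:=d_0+\cdots+d_n$. Let $\Gamma:M_k\to M_k$ be the PPT map that applies $\Gamma_i$ to the diagonal block $i-1$ and writes the result in the diagonal block $i$, for all $1\leq i\leq n$. The composition $\Gamma_n\circ\cdots\circ\Gamma_1$ is a corner of $\Gamma^n$, so $\Gamma^n$ is not EB. After multiplying $\Gamma$ by a positive constant, we may assume that
\[
 T_{\rm in}:=I-\Gamma^*(I)\geq0,\qquad T_{\rm out}:=I-\Gamma(I)\geq0 .
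\]
These two matrices have the same trace, which we write as $\tau k$ with $0\leq\tau\leq1$.

For a matrix $X$ on $(\Comp^k)^{\oplus(n+1)}$ with diagonal blocks $X_0,\ldots,X_n$, let $\Phi(X)$ be the block diagonal matrix with blocks
\begin{align*}
 Y_0&=\Gamma(X_0)+\Tr(X_n)\,T_{\rm out}/k,\\
 Y_1&=\big(\Tr(T_{\rm in}X_0)+(1-\tau)\Tr X_1\big)I/k,\\
 Y_j&=\big(\tau\Tr X_{j-1}+(1-\tau)\Tr X_j\big)I/k,\qquad2\leq j\leq n .
\end{align*}
All terms other than $\Gamma(X_0)$ are EB, so $\Phi$ is PPT. The formulas give $\sum_j\Tr Y_j=\sum_j\Tr X_j$, and they give $Y_j=I$ for all $j$ when $X=I$. So $\Phi$ is a unital channel.

If $X$ is supported on block $0$, then block $n$ of $\Phi^j(X)$ vanishes for $j<n$. Block $0$ of $\Phi^n(X)$ is therefore $\Gamma^n(X_0)$, and $\Phi^n$ is not EB. The dimension used is $(n+1)k\leq d$. If it is smaller than $d$, we add a diagonal block on which $\Phi$ acts as the completely depolarizing channel.
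\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Since $(2m+1)^2\leq2^{2\cdot2^m}$, the first assertion follows from Theorem~\ref{thm:composition} and Lemma~\ref{lem:channel}.

For the second, put $\ell:=\log_2d\geq2$ and $m:=\lfloor\log_2\ell-\log_2\log_2\ell\rfloor-7$. If $m\leq0$, the claimed lower bound is less than $1$, and the completely depolarizing channel satisfies it. If $m\geq1$, then
\[
 2^m\leq\frac{\ell}{128\log_2\ell}\qquad\text{and}\qquad26m+56\leq82m\leq82\log_2\ell .
\]
Hence $(26m+56)2^m\leq\ell$, and the first assertion gives a unital PPT channel with
\[
 \nEB(\Phi)\geq2m+1\geq2\log_2\ell-2\log_2\log_2\ell-15 .\qedhere
\]
\end{proof}

\section{Zeros of long compositions via rank halving}\label{sec:zeros}

Let us call a map \emph{bipositive} if it is $2$-positive and $2$-copositive. This class contains the PPT maps and is closed under adjoints and compositions. The following lemma is the two-sided support argument of \cite[Section 3]{Par26}, stated for an arbitrary positive semidefinite matrix in place of an eigenmatrix.

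\begin{lemma}\label{lem:support}
Let $\Phi$ be bipositive, let $X\geq0$, and let $x\in\Ran X$. For every vector $x'$, the ranges of $\Phi(|x\ra\la x'|)$ and $\Phi(|x'\ra\la x|)$ are contained in $\Ran\Phi(X)$.
\end{lemma}

\begin{proof}
We have $\proj x\leq cX$ for some $c>0$, so $\Ran\Phi(\proj x)\subseteq\Ran\Phi(X)$. By $2$-positivity and $2$-copositivity, respectively,
\[
 \begin{pmatrix}\Phi(\proj x)&\Phi(|x\ra\la x'|)\\ \Phi(|x'\ra\la x|)&\Phi(\proj{x'})\end{pmatrix}\geq0,\qquad
 \begin{pmatrix}\Phi(\proj x)&\Phi(|x'\ra\la x|)\\ \Phi(|x\ra\la x'|)&\Phi(\proj{x'})\end{pmatrix}\geq0 .
\]
In a positive semidefinite block matrix, the range of the upper right block is contained in that of the upper left block.
\end{proof}

Thus one bipositive map merges two vectors into a single vector that inherits the support constraints of both. Iterating, $m$ maps merge $2^m$ vectors. We call a function of several vectors \emph{separately linear} if it is either linear or conjugate-linear in each argument.

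\begin{lemma}\label{lem:tree}
Let $\Lambda:M_{d}\to M_{d'}$ be a composition of $m$ bipositive maps. Suppose that $x_0\in\Comp^d$ and $Y\geq0$ satisfy $\Tr(Y\Lambda(\proj{x_0}))>0$. Then there is a separately linear function $S:(\Comp^d)^{2^m}\to\Comp^{d'}$ such that
\begin{enumerate}
\item $S(x_1,\ldots,x_{2^m})\in\Ran\Lambda(\proj{x_j})$ for every $j$;
\item $Y\,S(x_0,\ldots,x_0)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ we take $S(x)=x$. For $m\geq1$, write $\Lambda=\Phi\circ\Lambda'$ with $\Phi$ the last map. Let $S'$ be given by the induction hypothesis for $\Lambda'$, $x_0$ and $\Phi^*(Y)$, and put $z:=S'(x_0,\ldots,x_0)$. Then
\[
 \Tr\big(Y\Phi(\proj z)\big)=\la z|\Phi^*(Y)|z\ra>0,
\]
so $Y\Phi(\proj z)p\neq0$ for some vector $p$. For two tuples $\mathbf x,\mathbf x'$ of $2^{m-1}$ vectors, define
\[
 S(\mathbf x,\mathbf x'):=\Phi\big(|S'(\mathbf x)\ra\la S'(\mathbf x')|\big)\,p .
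\]
Property (2) holds by the choice of $p$. Property (1) follows from Lemma~\ref{lem:support} with $X=\Lambda'(\proj{x_j})$.
\end{proof}

The next step adapts the halving argument of \cite{NW95}. By the rank of a function $F(\mathbf x;\mathbf y)$ we mean the rank of the matrix with rows indexed by $\mathbf x$ and columns indexed by $\mathbf y$.

\begin{lemma}\label{lem:halving}
Let $Z\subseteq\Comp^d\times\Comp^{d'}$, $x_0\in\Comp^d$ and $y_0\in\Comp^{d'}$. Let $F(x_1,\ldots,x_k;y_1,\ldots,y_l)$ be a separately linear scalar function such that
\begin{enumerate}
\item $F$ vanishes whenever $(x_i,y_j)\in Z$ for some $i$ and $j$;
\item $F(x_0,\ldots,x_0;y_0,\ldots,y_0)\neq0$;
\item $\rank F<2^{\min(k,l)}$.
\end{enumerate}
Then there is a rank-one matrix $K$ with $\la y_0|K|x_0\ra\neq0$ and $\la y|K|x\ra=0$ for all $(x,y)\in Z$.
\end{lemma}

\begin{proof}
We use induction on $r:=\rank F$. By (2) we have $r\geq1$, so $k,l\geq1$ by (3). Let $F_x$ be obtained from $F$ by setting $x_1=x$, and let $F^y$ be obtained by setting $y_1=y$.

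Factor $F(\mathbf x;\mathbf y)=\la\beta(\mathbf y)|\alpha(\mathbf x)\ra$ with $\alpha(\mathbf x),\beta(\mathbf y)\in\Comp^r$. If $(x,y)\in Z$, then by (1) the vectors $\alpha(\mathbf x)$ with $x_1=x$ are orthogonal to the vectors $\beta(\mathbf y)$ with $y_1=y$. Consequently
\begin{equation}\label{eq:ranks}
 \rank F_x+\rank F^y\leq r,\qquad(x,y)\in Z .
\end{equation}
Define
\[
 E:=\spn\{x:\rank F_x\leq r/2\},\qquad E':=\spn\{y:\rank F^y\leq r/2\}.
\]

Suppose first that $x_0\in E$. Expanding the first argument in (2), we find a vector $x$ such that $\rank F_x\leq r/2$ and $F_x$ satisfies (2). The function $F_x$ also satisfies (1), and it satisfies (3) because $r/2<2^{\min(k-1,l)}$. The induction hypothesis applies to $F_x$ and gives the conclusion. (For $r=1$ this case cannot occur.) The case $y_0\in E'$ is analogous.

In the remaining case, choose $v\perp E$ with $\la v|x_0\ra\neq0$ and $w\perp E'$ with $\la y_0|w\ra\neq0$. By Eq.~\eqref{eq:ranks}, every $(x,y)\in Z$ has $x\in E$ or $y\in E'$. So $K=|w\ra\la v|$ has the required properties.
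\end{proof}

We can now prove a version of Theorem~\ref{thm:zeros} in which only the dimension in the middle of the chain is restricted.

\begin{theorem}\label{thm:middle}
Let $\Phi_i:M_{d_{i-1}}\to M_{d_i}$, $1\leq i\leq2m$, be bipositive maps with $d_m<2^{2^m}$, and let $\Psi$ be their composition. Then $Z(\Psi)=Z(\mathcal E)$ for some entanglement breaking map $\mathcal E$.
\end{theorem}

\begin{proof}
Write $\Psi=\Lambda_2\circ\Lambda_1$, where each factor is a composition of $m$ of the maps. Fix a pair $(x_0,y_0)\notin Z(\Psi)$. Apply Lemma~\ref{lem:tree} to $\Lambda_1$, $x_0$ and $Y=\Lambda_2^*(\proj{y_0})$. We obtain a function $S_1$ such that $z:=S_1(x_0,\ldots,x_0)$ satisfies $\la z|\Lambda_2^*(\proj{y_0})|z\ra>0$. We may therefore apply the lemma again, to $\Lambda_2^*$, $y_0$ and $Y=\proj z$. We obtain a function $S_2$ with $\la S_2(y_0,\ldots,y_0)|z\ra\neq0$. Put
\[
 F(\mathbf x;\mathbf y):=\la S_2(\mathbf y)|S_1(\mathbf x)\ra .
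\]
If $(x_i,y_j)\in Z(\Psi)$, then the positive semidefinite matrices $\Lambda_1(\proj{x_i})$ and $\Lambda_2^*(\proj{y_j})$ have orthogonal ranges, so $F(\mathbf x;\mathbf y)=0$. Moreover, $\rank F\leq d_m<2^{2^m}$. Thus Lemma~\ref{lem:halving} applies with $k=l=2^m$ and $Z=Z(\Psi)$.

Let $\mathcal A$ be the set of rank-one matrices $K$ with $\la y|K|x\ra=0$ for all $(x,y)\in Z(\Psi)$. We have shown that every pair $(x_0,y_0)\notin Z(\Psi)$ has $\la y_0|K|x_0\ra\neq0$ for some $K\in\mathcal A$. Choose a basis $\{K_\alpha\}\subseteq\mathcal A$ of $\spn\mathcal A$, and put $\mathcal E:=\sum_\alpha\Ad_{K_\alpha}$. This map is EB, and
\[
 \la y|\mathcal E(\proj x)|y\ra=\sum_\alpha|\la y|K_\alpha|x\ra|^2
\]
vanishes exactly on $Z(\Psi)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:zeros}}]
Put $m:=\lfloor\log_2\log_2d\rfloor+1$, so that $d<2^{2^m}$ and $n\geq2m$. Merge the last $n-2m+1$ maps into one bipositive map and apply Theorem~\ref{thm:middle}.
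\end{proof}

In terms of Choi matrices, this excludes the mechanism of \cite{BDMSS99} for long chains.

\begin{corollary}
Let $\Psi\neq0$ be a composition of at least $2\lfloor\log_2\log_2d\rfloor+2$ PPT maps on $M_d$. Then some nonzero product vector is orthogonal to all product vectors in $\ker C_\Psi$. In particular, $\ker C_\Psi$ contains no unextendible product basis.
\end{corollary}

\begin{proof}
The vector $\bar x\otimes y$ lies in $\ker C_\Psi$ if and only if $(x,y)\in Z(\Psi)$. The map $\mathcal E$ of Theorem~\ref{thm:zeros} is nonzero, so it has a nonzero rank-one Kraus operator $|w\ra\la v|$. The product vector $\bar v\otimes w$ has the stated property.
\end{proof}

The following example shows that bipositivity alone cannot give the EB property in doubly logarithmic time.

\begin{example}\label{ex:dvoretzky}
We use the Dvoretzky--Milman theorem for the operator norm \cite{FLM77}; see also \cite[Chapter 7]{AS17}. It provides absolute constants $c_0>0$ and $C\geq1$ with the following property. For every $d\geq2$ there are $k\geq c_0d$ traceless Hermitian matrices $A_1,\ldots,A_k\in M_d$ such that
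\[
 \Tr(A_iA_j)=d\,\delta_{ij},\qquad\Big\|\sum_it_iA_i\Big\|\leq C\|t\|_2\quad\text{for all }t\in\mathbb R^k .
\]
Put $\epsilon:=1/(4C^2)$, and consider the unital trace-preserving map
\[
 \Phi(X):=\frac1d\Big(\Tr(X)I-\epsilon\sum_i\Tr(A_iX)A_i\Big).
\]
For unit vectors $x,x'$, the real and imaginary parts of the vector $(\la x'|A_i|x\ra)_i$ each have norm at most $C$. Hence $\|\sum_i\la x'|A_i|x\ra A_i\|\leq2C^2$. For orthonormal $x_1,x_2$, it follows that both block matrices
\[
 d\,\big(\Phi(|x_j\ra\la x_l|)\big)_{j,l}\qquad\text{and}\qquad d\,\big(\Phi(|x_l\ra\la x_j|)\big)_{j,l}
\]
are within $4\epsilon C^2=1$ of the identity. So $\Phi$ is bipositive.

As a linear operator on $M_d$, the map $\Phi^n$ has trace $1+(-\epsilon)^nk$, whereas a CP map $\sum_\alpha\Ad_{K_\alpha}$ has trace $\sum_\alpha|\Tr K_\alpha|^2\geq0$. Therefore $\Phi^n$ is not even CP when $n$ is odd and $\epsilon^nk>1$. For some absolute constant $c>0$ and all large $d$, no power $\Phi^n$ with $n\leq c\log d$ is EB.
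\end{example}

The leading terms in Theorems~\ref{thm:lower} and \ref{thm:zeros} agree. However, the proof of Theorem~\ref{thm:composition} uses an inequality in addition to zeros, so Theorem~\ref{thm:zeros} does not imply that our construction is optimal. We leave this as a question.

\begin{question}
Is $\sup\{\nEB(\Phi):\Phi\text{ is a PPT channel on }M_d\}$ equal to $(2+o(1))\log_2\log_2d$?
\end{question}

By Example~\ref{ex:dvoretzky}, any upper bound of order $o(\log d)$ has to use more than $2$-positivity and $2$-copositivity.

\end{document}
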